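\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kt}{k^{\mathrm t}}

\title{Scattering by a periodic array of slits: exact total transmission,
surface bound states and uniform homogenization estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a perfectly conducting slab of thickness $\ell$ cut by slits of width $\eps$ and period $d$.
Lin and Zhang showed that its homogenized limit carries surface bound states, and is transparent both at
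the wavenumbers $m\pi/\ell$ and at one special incident angle. We determine what happens in the actual
structure. In an explicit single-mode frequency range, with no small parameter and at every incident angle,
the transmission is never total at a wavenumber $m\pi/\ell$, $m\ge1$, and is exactly total somewhere between
any two consecutive ones. For a small period these frequencies are unique. They form disjoint analytic
curves, and each curve ends at the point of the light line where a branch of bound states begins.
For every geometry, the bound states below the light line are simple and their dispersion curves are strictly
increasing. We also give closed-form approximations of the dispersion relation, the far field and the field
in the slits. Their errors are of second order, with constants independent of the ratio $\eps/d$.
\end{abstract}

\section{Introduction}
A perfect conductor with a periodic array of narrow slits can guide surface waves that imitate surface
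plasmons \cite{pendry}, and it can transmit all of an incident wave although much of its surface is opaque.
Lin and Zhang analyzed this structure when the period is comparable to the wavelength \cite{LZ1} and when it
is much smaller \cite{LZ2}. The present paper strengthens the results of \cite{LZ2}. We obtain statements
about the slit array itself in place of its homogenized limit, and we sharpen the asymptotic formulas.

We first describe the problem. The slab is $\{|x_2|<\ell/2\}$ and the slits are
$(I+nd)\times(-\ell/2,\ell/2)$, $n\in\mathbf Z$, where
\[
I=(-\eps/2,\eps/2),\qquad \eta:=\eps/d\in(0,1).
\]
Let $\Omega_\eps$ be the exterior of the conductor and $\Omega^{(0)}=\Omega_\eps\cap\{|x_1|<d/2\}$.
In transverse magnetic polarization the field $u$ has locally finite energy and satisfies
\begin{equation}\label{eq-pde}
\Delta u+k^2u=0\ \text{ in }\Omega_\eps,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega_\eps,\qquad
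u(x_1+d,x_2)=e^{i\kappa d}u(x_1,x_2).
\end{equation}
By symmetry it is enough to consider $\kappa\ge0$. A \emph{surface bound state} is a nonzero solution in
$H^1(\Omega^{(0)})$ with $0<k<\kappa\le\pi/d$. In the \emph{scattering problem} with incident angle
$\theta\in[0,\pi/2)$ we set $\kappa=k\sin\theta$, $\zeta=k\cos\theta$. We only consider frequencies at which
one diffraction order propagates, and require that, up to exponentially decaying terms,
\begin{equation}\label{eq-rad}
u=\begin{cases}
e^{i\kappa x_1}\big(e^{-i\zeta(x_2-\ell/2)}+R\,e^{i\zeta(x_2-\ell/2)}\big),& x_2\to+\infty,\\
T\,e^{i\kappa x_1}e^{-i\zeta(x_2+\ell/2)},& x_2\to-\infty .
\end{cases}
\end{equation}
\emph{Total transmission} means $R=0$, or equivalently $|T|=1$.

Two regimes are treated separately in \cite{LZ2}. With $\lambda=2\pi/k$ and $\eps\ll\ell$, they are
\begin{itemize}
\item[(H1)] $\eps\sim d\ll\lambda$;
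\item[(H2)] $\eps\ll d\ll\lambda$.
\end{itemize}
In (H1), Theorem 3.2 of \cite{LZ2} expands the dispersion relation to first order, away from the light line
$k=\kappa$, with a coefficient defined through the inverse of an integral operator. The coefficients $R$ and
$T$ are found up to $O(\eps)$, and the limit of $R$ vanishes when $k\ell\in\pi\mathbf Z$ or
$\cos\theta=\eta$. In (H2), the electric field in the slits is computed for $k=\eps^\sigma$, $\sigma\ne1$.

The angle $\arccos\eta$ is the plasmonic Brewster angle of Al\`u et al.\ \cite{alu}, and a rigorous
homogenized limit for highly conducting metals is given in \cite{bouchitte}. Corrections to the limit model
were derived by matched asymptotic expansions by Marigo and Maurel \cite{marigo} and, for narrow grooves, by
Schnitzer \cite{schnitzer}. Kriegsmann \cite{kriegsmann} found complete transmission for thick gratings in an
approximation that neglects the evanescent coupling between the two faces. Exact zeros of reflection
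coefficients have been obtained from symmetry and unitarity near an embedded guided mode \cite{shipman} and
in waveguides with a long branch \cite{chesnel}; both arguments are perturbative. The existence of a surface
wave for a wide class of gratings is due to Linton and McIver \cite{linton}. Trapped modes of a waveguide
with a long obstacle are located and counted in \cite{khallaf}, and surface waves along rectangular arrays
are computed in \cite{evans,porter}.

Our results are as follows.
\begin{itemize}
\item[(i)] For all $d,\eps,\ell$, the surface bound states are given by a monotone scalar equation, and every
dispersion curve is strictly increasing (Theorem \ref{thm-bound}). A closed-form equation approximates them
with error $O(\kappa^2d^2+e^{-\pi\ell/\eps})$, uniformly in $\eta$ and up to the light line
(Theorem \ref{thm-disp}).

\item[(ii)] For all $d,\eps,\ell,\theta$, and below an explicit frequency, the scattering problem is uniquely
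solvable, $R\ne0$ at each $k=m\pi/\ell$, $m\geq1$, and $R$ has an exact zero between any two consecutive such
values (Theorem \ref{thm-exact}). If the period is small compared with the wavelength and the thickness, we
find the whole zero set of $R$ (Theorem \ref{thm-curves}). The crossing lines $k\ell\in\pi\mathbf Z$ and
$\cos\theta=\eta$ of the limit model split into disjoint curves. All of these except the lowest join the
dispersion curves on the light line. These two theorems are the main results.

\item[(iii)] One closed formula gives $R$, $T$ and the field in the slits with error
$O(k^2d^2+e^{-\pi\ell/\eps})$. It holds in (H1), in (H2) and for all intermediate ratios $\eps/d$
(Theorem \ref{thm-field}).
\end{itemize}
The proofs describe an aperture by three real coefficients. This is the variational equivalent-circuit
description of a waveguide junction, which is classical \cite{marcuvitz}. What we add is control of the signs
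and zeros of these coefficients, which replaces perturbation theory in Theorems \ref{thm-bound} and
\ref{thm-exact}, and estimates for them that are uniform in $\eta$.

Section \ref{sec-ap} derives the aperture equation and the expansions of its coefficients. Sections
\ref{sec-bound}, \ref{sec-trans} and \ref{sec-field} treat bound states, total transmission and field
enhancement in turn, and Section \ref{sec-concl} lists what remains open. Constants in $\lesssim$ and
$O(\cdot)$ are \emph{absolute} unless we say otherwise, and we write
\[
\omega=k\ell,\qquad \tau=e^{-\pi\ell/\eps},\qquad \rho=|kd|^2+\tau .
\]

\section{The aperture equation and the solution to the scattering problem}\label{sec-ap}

\subsection{Function spaces and aperture coefficients}
Let $V$ be the space of distributions in $H^{-1/2}(\mathbf R)$ supported in $\bar I$. It is the dual of
$H^{1/2}(I)$, and we write the duality as an integral. For $\varphi\in V$ and $j\ge1$ put
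\[
\hat\varphi(\xi)=\int\varphi e^{-i\xi x}dx,\qquad \xi_j=\frac{j\pi}{\eps},\qquad
e_j=\sqrt{\frac2\eps}\cos\xi_j\Big(x+\frac\eps2\Big),\qquad \varphi_j=\int\varphi e_j\,dx .
\]
Let $V_0=\{\chi\in V:\hat\chi(0)=0\}$, and let $\varphi_c$ be the constant $1/\eps$ on $I$. For a
sesquilinear form we abbreviate $A(\varphi)=A(\varphi,\varphi)$. The static exterior and interior forms are
\[
A_0^e(\varphi,\psi)=\sum_{n\ne0}\frac{\hat\varphi(2\pi n/d)\overline{\hat\psi(2\pi n/d)}}{2\pi|n|},\qquad
A_0^i(\varphi,\psi)=\sum_{j\ge1}\frac{\varphi_j\bar\psi_j}{\xi_j},\qquad A_0=A_0^e+A_0^i .
\]
We use the equivalent norm $\|\varphi\|^2=|\hat\varphi(0)|^2+A_0^i(\varphi)$ on $V$. If
$\varphi(x)=\eps^{-1}\phi(x/\eps)$, then $\|\varphi\|$ depends only on $\phi$.

\begin{lem}\label{lem-norm}
Let $\varphi\in V$ and $\chi\in V_0$.
\begin{enumerate}
\item[(1)] $\|(e^{-i\xi x}-1)\varphi\|\lesssim|\xi|\eps\|\varphi\|$ for complex $\xi$ with $|\xi|\eps\le2\pi$.
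\item[(2)] $A_0^e(\chi)\le\|\chi\|^2$.
\item[(3)] $A_0^e(\varphi)\lesssim\ln(e/\eta)\|\varphi\|^2$, \
$\sum_{n\ne0}n^{-2}|\hat\varphi(2\pi n/d)|^2\lesssim\|\varphi\|^2$, \ and \ $|A_0(\varphi_c,\chi)|\lesssim\|\chi\|$.
\end{enumerate}
\end{lem}

\begin{proof}
Multiplication by $x$ is bounded on $H^{1/2}(-\frac12,\frac12)$. By duality and scaling,
$\|x\varphi\|\lesssim\eps\|\varphi\|$. Summing the exponential series gives (1).

Let $f=\sum_{n\ne0}f^{(n)}e^{2\pi inx/d}$ be a trigonometric polynomial. Its decaying harmonic extension has
energy $\sum2\pi|n||f^{(n)}|^2$ per period. By Dirichlet's principle, the part of this energy in
$I\times(0,\infty)$ is at least $\sum_{j\ge1}\xi_j|f_j|^2$. Hence
\[
\Big|\sum_{n\neq0}\hat\chi(2\pi n/d)\overline{f^{(n)}}\Big|^2=\Big|\sum_{j\ge1}\chi_j\bar f_j\Big|^2
\le\|\chi\|^2\sum_{n\ne0}2\pi|n||f^{(n)}|^2 ,
\]
and (2) follows on taking the supremum over $f$.

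By (1), $|\hat\varphi(2\pi n/d)-\hat\varphi(0)|\lesssim|n|\eta\|\varphi\|$ for $|n|\le1/\eta$. Also
$\varphi-\hat\varphi(0)\varphi_c$ lies in $V_0$ and has norm at most $\|\varphi\|$, and
$|\hat\varphi_c(2\pi n/d)|\le1/(\pi|n|\eta)$. So (2) gives
$\sum_{|n|>1/\eta}|n|^{-1}|\hat\varphi(2\pi n/d)|^2\lesssim\|\varphi\|^2$. Each bound in (3) now follows by
splitting the sum at $|n|=1/\eta$. For the last one, note that $A_0^i(\varphi_c,\chi)=0$ and apply the
Cauchy--Schwarz inequality to the tail.
\end{proof}

We work in the single-mode region
\[
\mathcal D=\{(k,\kappa)\in\mathbf R^2:\ |k|+|\kappa|<2\pi/d,\ |k|<\pi/\eps\}.
\]
With $\kappa_n=\kappa+2\pi n/d$, the numbers $\gamma_n=\sqrt{\kappa_n^2-k^2}$ ($n\ne0$) and
$\mu_j=\sqrt{\xi_j^2-k^2}$ ($j\ge1$) are positive there. The signs $+$ and $-$ will refer to fields that are
even and odd in $x_2$. Define
\[
w_j^+=\frac{\coth(\mu_j\ell/2)}{\mu_j},\qquad w_j^-=\frac{\tanh(\mu_j\ell/2)}{\mu_j},
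\]
\begin{equation}\label{eq-A}
A^e(\varphi,\psi)=\sum_{n\ne0}\frac{\hat\varphi(\kappa_n)\overline{\hat\psi(\bar\kappa_n)}}{d\gamma_n},\qquad
A^i_\pm(\varphi,\psi)=\sum_{j\ge1}w_j^\pm\varphi_j\bar\psi_j,\qquad A_\pm=A^e+A^i_\pm .
\end{equation}
The bar on $\kappa_n$ matters only when we continue to complex $\kappa$. We drop the index $\pm$ when an
argument applies to both signs. Since $\hat\varphi(\kappa_n)$ is the transform of $e^{-i\kappa x}\varphi$ at
$2\pi n/d$, Lemma \ref{lem-norm} shows that $A$ is bounded on $V$ and depends analytically on
$(k,\kappa)\in\mathcal D$. It is Hermitian and nonnegative, and it is coercive on $V_0$ because $A^i$ is.
Hence there are unique $\varphi_*\in\varphi_c+V_0$ and $\psi_*\in V_0$ such that
\begin{equation}\label{eq-cell}
A(\varphi_*,\chi)=0,\qquad A(\psi_*,\chi)=\overline{\hat\chi(\kappa)}\qquad\text{for all }\chi\in V_0 .
\end{equation}
The \emph{aperture coefficients} are the analytic functions
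\begin{equation}\label{eq-BNC}
B=A(\varphi_*,\varphi_c)=\min_{\hat\varphi(0)=1}A(\varphi),\qquad N=\hat\varphi_*(\kappa),\qquad
C=\hat\psi_*(\kappa)=\sup_{0\ne\chi\in V_0}\frac{|\hat\chi(\kappa)|^2}{A(\chi)} .
\end{equation}

\begin{lem}\label{lem-sign}
In $\mathcal D$ we have $B>0$ and $C\ge0$, with $C>0$ if $\kappa\ne0$. The coefficient $N$ is real, and
\[
N\ne0\qquad\text{if}\quad k^2+\kappa^2<(\pi/\eps)^2 .
\]
\end{lem}

\begin{proof}
If $B=0$, then $\varphi_*=\varphi_c$ and $\sin(\kappa_n\eps/2)=0$ for $n=1,2$. This is impossible because
$(\kappa_2-\kappa_1)\eps/2=\pi\eta$. If $\kappa\ne0$, then $e^{i\kappa x}$ is not constant on $I$, so $C>0$.
The map $\varphi(x)\mapsto\overline{\varphi(-x)}$ conjugates $\hat\varphi$ on the real line and preserves
$A(\varphi)$. It therefore fixes the minimizer $\varphi_*$, and $N$ is real.

For the last claim we adapt the division argument that locates the zeros of orthogonal polynomials.
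Suppose $\hat\varphi_*(\kappa)=0$. Then $e^{-i\kappa x}\varphi_*$ has a primitive supported in $\bar I$, so
\[
\varphi_*=h'-i\kappa h,\qquad 0\ne h\in H^{1/2}(\mathbf R),\quad \operatorname{supp}h\subset\bar I .
\]
Since $h'\in V_0$, we have $A(\varphi_*,h')=0$. For $n\neq0$ the numbers $\kappa_n-\kappa$ and $\kappa_n$ have
the same sign, so
\[
A^e(\varphi_*,h')=\sum_{n\ne0}\frac{(\kappa_n-\kappa)\kappa_n}{d\gamma_n}|\hat h(\kappa_n)|^2\ge0 .
\]
For both parities, $w_j$ decreases and $w_j\mu_j^2$ increases with $j$. The numbers $(h')_j/\xi_j$ are the
coefficients of $h$ in the orthonormal sine basis of $L^2(I)$, and $\xi_j\ge\mu_j$. Therefore
\[
A^i(h)\le w_1\|h\|_{L^2}^2,\qquad A^i(h')\ge w_1\mu_1^2\|h\|_{L^2}^2>0 .
\]
By the Cauchy--Schwarz inequality, $\Re A^i(\varphi_*,h')\ge(1-|\kappa|/\mu_1)A^i(h')$. The hypothesis says
that $|\kappa|<\mu_1$. Thus $\Re A(\varphi_*,h')>0$, a contradiction.
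\end{proof}

\subsection{Exact solution of the scattering problem}
For $k>0$ set
\[
b_\pm=k\eps B_\pm,\quad c_\pm=\frac{C_\pm}{k\eps},\quad
(\alpha_+,\beta_+)=\Big(\cos\frac\omega2,-\sin\frac\omega2\Big),\quad
(\alpha_-,\beta_-)=\Big(\sin\frac\omega2,\cos\frac\omega2\Big).
\]
Consider an even or odd solution of \eqref{eq-pde} whose Fourier components $e^{i\kappa_nx_1}$, $n\ne0$, decay
at infinity. Let $u_0(x_2)e^{i\kappa x_1}$ be its component of order zero above the slab, and put
$a=u_0(\ell/2)$. Its mean over a cross section of the central slit is $M\cos kx_2$ in the even case and
$M\sin kx_2$ in the odd case, for some constant $M$.

\begin{prop}\label{prop-red}
Let $(k,\kappa)\in\mathcal D$, $k>0$. For each parity, these solutions correspond one-to-one to the triples
$(a,u_0'(\ell/2),M)$ that satisfy
\begin{equation}\label{eq-red}
(\alpha+b\beta)M=Na,\qquad u_0'(\ell/2)=k\eta\,(N\beta M+ca).
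\end{equation}
\end{prop}

\begin{proof}
Let $\varphi=\partial_2u(\cdot,\ell/2)\in V$ be the Neumann data in the central period. Then
$\hat\varphi(\kappa)=d\,u_0'(\ell/2)$ and $\hat\varphi(0)=k\eps\beta M$. By separation of variables, the
traces of $u$ on the aperture from above and from below are
\[
ae^{i\kappa x}-\sum_{n\ne0}\frac{\hat\varphi(\kappa_n)}{d\gamma_n}e^{i\kappa_nx}
\qquad\text{and}\qquad \alpha M+\sum_{j\ge1}w_j\varphi_je_j .
\]
They agree if and only if
\begin{equation}\label{eq-ap}
A(\varphi,\chi)=a\,\overline{\hat\chi(\kappa)}-\alpha M\,\overline{\hat\chi(0)}\qquad\text{for all }\chi\in V .
\end{equation}
For $\chi\in V_0$ this says that $\varphi=k\eps\beta M\varphi_*+a\psi_*$. Taking $\chi=\varphi_*$ then gives
the first relation in \eqref{eq-red}, and evaluating $\hat\varphi(\kappa)$ gives the second. Conversely,
\eqref{eq-red} implies that this $\varphi$ solves \eqref{eq-ap}. The separated series then have matching
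Cauchy data on the aperture and define a solution.
\end{proof}

For the scattering problem, define
\begin{equation}\label{eq-D}
g=\frac{\cos\theta}{\eta},\qquad D_\pm=(g+ic_\pm)(\alpha_\pm+b_\pm\beta_\pm)+iN_\pm^2\beta_\pm ,
\end{equation}
\begin{equation}\label{eq-kmax}
k_{\max}(\theta)=\min\Big\{\frac{2\pi}{d(1+\sin\theta)},\ \frac{\pi}{\eps\sqrt{1+\sin^2\theta}}\Big\}.
\end{equation}
If $\eta\le1/2$, the minimum is the first entry, which is the first Rayleigh anomaly.

\begin{prop}\label{prop-RT}
For $0<k<k_{\max}(\theta)$ the problem \eqref{eq-pde}--\eqref{eq-rad} has exactly one solution. We have
$D_\pm\neq0$ and
\begin{equation}\label{eq-RT}
R\pm T=\frac{\overline{D_\pm}}{D_\pm},\qquad\text{so that}\qquad
R=\frac{F}{D_+D_-},\quad F:=\Re\big(D_+\overline{D_-}\big).
\end{equation}
The mean of $u$ over a cross section of the central slit is
\begin{equation}\label{eq-mean}
\langle u\rangle(x_2)=\frac{gN_+}{D_+}\cos kx_2+\frac{gN_-}{D_-}\sin kx_2 .
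\end{equation}
\end{prop}

\begin{proof}
Apply Proposition \ref{prop-red} to $u(x_1,x_2)\pm u(x_1,-x_2)$. Here $a=1+R\pm T$ and
$u_0'(\ell/2)=i\zeta(a-2)$, so \eqref{eq-red} becomes
\[
(\alpha+b\beta)M-Na=0,\qquad iN\beta M+(g+ic)a=2g .
\]
The determinant is $D$. If $D=0$, then $\alpha+b\beta=0$ and $N^2\beta=0$. Since $N\neq0$ by Lemma
\ref{lem-sign}, this forces $\alpha=\beta=0$, which is false. Hence $M=2gN/D$ and
$a=2g(\alpha+b\beta)/D=1+\bar D/D$.
\end{proof}

In particular, there are no bound states in the continuum below $k_{\max}$. Some restriction on the frequency
is to be expected, since such states are found numerically for rectangular arrays in \cite{porter}.

\subsection{Asymptotic expansion of the aperture coefficients}
The static counterparts of \eqref{eq-BNC} are
\[
B_0=\min_{\hat\varphi(0)=1}A_0(\varphi),\qquad
C_0=\frac1{d^2}\sup_{0\neq\chi\in V_0}\frac{|\int x\chi\,dx|^2}{A_0(\chi)} .
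\]
They are constants of classical potential theory; $B_0$ is the end correction for a step in a duct
\cite{morse}. The following formulas are not new, but we derive them in the appendix in our normalization.

\begin{lem}\label{lem-static}
We have
\begin{align*}
B_0&=\frac1\pi\Big[\frac{1+\eta^2}{2\eta}\ln\frac{1+\eta}{1-\eta}-\ln\frac{4\eta}{1-\eta^2}\Big],\\
C_0&=\frac1{2\pi}\big[(1+\eta)\ln(1+\eta)+(1-\eta)\ln(1-\eta)\big].
\end{align*}
In particular $\eta^2\lesssim C_0\lesssim\eta^2$, \ $\eta B_0\lesssim1$ and $B_0+C_0\gtrsim1$.
\end{lem}

\begin{lem}\label{lem-unif}
There is an absolute constant $\delta_1\in(0,1)$ with the following property. If $\ell\ge\eps$, then
$B_\pm,N_\pm,C_\pm$ extend holomorphically to the bidisc $|kd|,|\kappa d|<\delta_1$, are even in $k$ and in
$\kappa$, and satisfy there
\begin{align*}
B_\pm&=B_0+O\big(|\kappa d|^2+\rho\min\{1,B_0\}\big),\\
N_\pm&=1+O\big(\eta|\kappa d|^2\big),\\
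C_\pm&=C_0\,(\kappa d)^2\big(1+O(|\kappa d|^2+\rho)\big).
\end{align*}
\end{lem}

\begin{proof}
By scaling we may take $d=1$, so $\eps=\eta$. Put $E=A-A_0$. For complex $|k|,|\kappa|\le1$,
\[
\Big|\frac1{\gamma_n}-\frac1{2\pi|n|}\Big|\lesssim\frac{|\kappa|+|k|^2}{n^2},\qquad
|\xi_jw_j-1|\le\frac{2\tau}{1-\tau}+O(|k|^2).
\]
The second bound is immediate at $k=0$. It extends to $|k|\leq 1$ by the Schwarz lemma, because $\xi_jw_j$ is
even in $k$ and is bounded in view of $\Re\mu_j\ell\ge0.9\,\xi_j\ell\ge0.9\,\pi$. By Lemma \ref{lem-norm},
\[
|A_0^e(e^{-i\kappa x}\varphi,e^{-i\bar\kappa x}\psi)-A_0^e(\varphi,\psi)|
\lesssim|\kappa|\,\eta\ln(e/\eta)\|\varphi\|\|\psi\|\lesssim|\kappa|\|\varphi\|\|\psi\| .
\]
Together with the second bound in Lemma \ref{lem-norm}(3), these estimates give
\begin{equation}\label{eq-E1}
|E(\varphi,\psi)|\le\Big(\frac{2\tau}{1-\tau}+O(|\kappa|+|k|^2)\Big)\|\varphi\|\|\psi\| .
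\end{equation}
When $\kappa=0$, a termwise comparison also gives
\begin{equation}\label{eq-E2}
|E(\varphi,\psi)|\lesssim\rho\,A_0(\varphi)^{1/2}A_0(\psi)^{1/2}.
\end{equation}
Since $\tau\le e^{-\pi}$, we have $2\tau/(1-\tau)<0.1$. So we can choose $\delta_1$ such that
$\Re A(\chi)\ge\frac12\|\chi\|^2$ on $V_0$ throughout the bidisc. By the Lax--Milgram lemma,
\eqref{eq-cell} defines holomorphic $\varphi_*$ and $\psi_*$, and hence holomorphic $B,N,C$. These are clearly
even in $k$, and the reflection $x\mapsto-x$ shows that they are even in $\kappa$. For $\chi\in V_0$, Lemma
\ref{lem-norm} and \eqref{eq-E1} give $|A(\varphi_c,\chi)|\lesssim\|\chi\|$ and
$|\hat\chi(\bar\kappa)|\lesssim|\kappa|\eta\|\chi\|$. Therefore
\[
\|\varphi_*\|\lesssim1,\qquad\|\psi_*\|\lesssim|\kappa|\eta .
\]

It follows that $|N-1|=|\hat\varphi_*(\kappa)-\hat\varphi_*(0)|\lesssim\eta|\kappa|$. As $N$ is even in
$\kappa$, the Schwarz lemma improves this to $\eta|\kappa|^2$.

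Similarly $C/\kappa^2$ is holomorphic, even in both variables, and $O(\eta^2)$. It thus differs from its value
at the origin by $O(\eta^2(|k|^2+|\kappa|^2))$. That value is $\sup_{V_0}|\int x\chi|^2/A(\chi)$ with
$k=\kappa=0$, which equals $C_0(1+O(\tau))$ by \eqref{eq-E1}. Since $\eta^2\lesssim C_0$, the estimate for
$C$ follows.

Finally, let $\varphi_0$ be the minimizer that defines $B_0$. As above, $\|\varphi_0\|\lesssim1$. The function
$\chi=\varphi_*-\varphi_0$ lies in $V_0$, so
\[
B-B_0=A(\varphi_*,\varphi_0)-A_0(\varphi_*,\varphi_0)=E(\varphi_*,\varphi_0).
\]
This is $O(1)$ on the bidisc, and evenness gives $B(k,\kappa)-B(k,0)=O(|\kappa|^2)$. Now let $\kappa=0$. Then
\eqref{eq-E1} gives $|B-B_0|\lesssim\rho$. Moreover, by Lemma \ref{lem-norm}(2) and \eqref{eq-E2},
\[
\tfrac14A_0(\chi)\le\Re A(\chi)=-\Re E(\varphi_0,\chi)\lesssim B_0^{1/2}A_0(\chi)^{1/2}.
\]
Hence $A_0(\varphi_*)\lesssim B_0$, and \eqref{eq-E2} gives $|B-B_0|\lesssim\rho B_0$ as well.
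\end{proof}

From now on $\delta_0\in(0,\delta_1/2]$ denotes a sufficiently small absolute constant.

\section{Surface bound states}\label{sec-bound}
In this section $0<k<\kappa\le\pi/d$, so that $(k,\kappa)\in\mathcal D$, and $\gamma=\sqrt{\kappa^2-k^2}$.
We first describe the dispersion curves for an arbitrary geometry and then expand them.

\subsection{The exact dispersion relation}
Define
\begin{equation}\label{eq-X}
X_\pm=k\eps\Big(B_\pm+\frac{N_\pm^2}{C_\pm+d\gamma}\Big),\qquad \Phi_\pm(k,\kappa)=k\ell+2\arctan X_\pm .
\end{equation}

\begin{thm}\label{thm-bound}
Let $0<\eps<d$ and $\ell>0$ be arbitrary. For $m=0,1,2,\dots$ consider the equation
\begin{equation}\label{eq-disp}
\Phi_\pm(k,\kappa)=(m+1)\pi,\qquad\text{with $+$ for even $m$ and $-$ for odd $m$.}
\end{equation}
\begin{enumerate}
\item[(1)] It has at most one root $k_m(\kappa)\in(0,\kappa)$, and $m\pi/\ell<k_m(\kappa)<(m+1)\pi/\ell$.
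These roots are exactly the wavenumbers of the surface bound states. Each is simple, and the mode has parity
$(-1)^m$ in $x_2$.
\item[(2)] The set $J_m$ of $\kappa\in(0,\pi/d]$ for which $k_m(\kappa)$ exists is either empty or an interval
$(\kappa_m^*,\pi/d]$ with $\kappa_m^*\ge m\pi/\ell$. It contains every $\kappa\in[(m+1)\pi/\ell,\pi/d]$, and
$J_0=(0,\pi/d]$.
\item[(3)] The function $k_m$ is continuous and strictly increasing on $J_m$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) For a bound state, $u_0'(\ell/2)=-\gamma a$. Then \eqref{eq-red} is equivalent to
\[
a=-\frac{k\eps N\beta M}{C+d\gamma},\qquad(\alpha+X\beta)M=0 .
\]
So a bound state of a given parity exists exactly when $\alpha+X\beta=0$, and it is unique up to a factor.
This condition is $\cos(\Phi_+/2)=0$ in the even case and $\sin(\Phi_-/2)=0$ in the odd case, which is
\eqref{eq-disp}.

By \eqref{eq-BNC}, the least value of $A(\varphi_*+\chi)$ over $\chi\in V_0$ with $\hat\chi(\kappa)=s$ is
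$B+|s|^2/C$. Adding $|N+s|^2/(d\gamma)$ and minimizing over $s$, we get
\[
\frac{X}{k\eps}=\min_{\hat\varphi(0)=1}\Big\{A(\varphi)+\frac{|\hat\varphi(\kappa)|^2}{d\gamma}\Big\}.
\]
All the weights $1/\gamma$, $1/\gamma_n$, $w_j$ increase with $k$. Hence $\Phi$ increases strictly from
$\Phi(0+,\kappa)=0$, and $k\ell<\Phi<k\ell+\pi$. This proves (1). It also shows that $k_m$ exists when
$\kappa\ge(m+1)\pi/\ell$, so that the existence of $k_m$ implies that of $k_0,\dots,k_{m-1}$.

(2) Let $H_\kappa$ be the space of $\kappa$-quasi-periodic functions in $H^1(\Omega^{(0)})$. The Neumann
Laplacian with this form domain has essential spectrum $[\kappa^2,\infty)$ (cf.\ \cite{bonnet,linton}). By
(1), its $(m+1)$-th min-max value is $k_m(\kappa)^2$ for $\kappa\in J_m$, and $\kappa^2$ otherwise. Write
$u=e^{i\kappa x_1}v$ with $v$ periodic. Then
\begin{equation}\label{eq-lin}
\int_{\Omega^{(0)}}|\nabla u|^2-\kappa^2|u|^2=\int_{\Omega^{(0)}}|\nabla v|^2
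+2\kappa\Im\int_{\Omega^{(0)}}\bar v\,\partial_1v .
\end{equation}
It follows that the min-max values are continuous in $\kappa$. Also, $\kappa\in J_m$ if and only if
\eqref{eq-lin} is negative definite on some space of functions $v$ of dimension $m+1$. This condition is open,
and it persists when $\kappa$ increases. So $J_m$ has the stated form.

For $m=0$, take $v=\phi(x_2/n)-isw$. Here $\phi$ is a cutoff equal to $1$ near $0$, and $w\ge0$ is a bump
function localized at a point of the right wall of the slit. Then \eqref{eq-lin} equals
$O(1/n)-2\kappa s\int w(\eps/2,x_2)\,dx_2+O(s^2)$, with constants depending on the data. This is negative for
small $s>0$ and large $n$.

(3) Let $\kappa'<\kappa<\pi/d$ belong to $J_m$. Put $k=k_m(\kappa)$ and
$Q(u)=\int_{\Omega^{(0)}}|\nabla u|^2-k^2|u|^2$. Split $u=u^e+u^o$ into its even and odd parts in $x_1$. Then
$Q(u)=Q(u^e)+Q(u^o)$, and $u\in H_\kappa$ means that
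\[
u^o=i\tan(\kappa d/2)\,u^e\qquad\text{on }x_1=d/2 .
\]
With $s=\tan(\kappa'd/2)/\tan(\kappa d/2)\in(0,1)$, the map $u\mapsto u^e+su^o$ is therefore an injection of
$H_\kappa$ into $H_{\kappa'}$. Every horizontal section of $\Omega^{(0)}$ is an interval centered at $0$ of
length at most $d$. Hence $Q(u^o)\ge(\pi^2/d^2-k^2)\|u^o\|_{L^2}^2$, and
\begin{equation}\label{eq-mono}
Q(u^e+su^o)\le Q(u)-(1-s^2)(\pi^2/d^2-k^2)\|u^o\|^2_{L^2}.
\end{equation}
On the span of the first $m+1$ bound states at $\kappa$ we have $Q\le0$, with equality only for multiples of
the last one. That state has $u^o\ne0$. Otherwise, by analyticity, it would be even in $x_1$ on the whole
upper half-plane, and so quasi-periodic for both $\kappa$ and $-\kappa$, although $e^{2i\kappa d}\ne1$. Thus
\eqref{eq-mono} makes $Q$ negative definite on a subspace of $H_{\kappa'}$ of dimension $m+1$, and
$k_m(\kappa')<k_m(\kappa)$. The endpoint $\pi/d$ follows by continuity.
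\end{proof}

\begin{rmk}
The fact that $J_0=(0,\pi/d]$ is an instance of the existence result of \cite{linton}, and the location of the
roots in (1) is what Dirichlet--Neumann bracketing predicts (cf.\ \cite{khallaf}). Lemma 3.1 of \cite{LZ2}
also lists decreasing branches. They come from squaring the limit equations, such as
$\gamma=\eta k\tan(k\ell/2)$, and have the wrong sign of $\gamma$. In agreement with (3), they are not bound
states.
\end{rmk}

\subsection{Asymptotic expansion of the dispersion relation}
Let $\tilde k_m(\kappa)\in(0,\kappa)$ be the root of the explicit equation
\begin{equation}\label{eq-disp0}
\Phi^0:=k\ell+2\arctan X^0=(m+1)\pi,\qquad X^0=k\eps B_0+\frac{\eta k}{\sqrt{\kappa^2-k^2}+C_0\kappa^2d}.
\end{equation}
If $k_m(\kappa)$ or $\tilde k_m(\kappa)$ does not exist, we give it the value $\kappa$.

\begin{thm}\label{thm-disp}
For all $0<\eps<d$, $\ell>0$, $\kappa\in(0,\pi/d]$ and $m\ge0$,
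\[
\ell\,|k_m(\kappa)-\tilde k_m(\kappa)|\lesssim\kappa^2d^2+\tau .
\]
\end{thm}

\begin{proof}
Both numbers lie between $\min\{\kappa,m\pi/\ell\}$ and $\min\{\kappa,(m+1)\pi/\ell\}$. So we may assume that
$\kappa^2d^2+\tau$ is small. Then $X^0/(k\eps)\gtrsim1$, and Lemma \ref{lem-unif} gives
$X_\pm=X^0(1+O(\kappa^2d^2+\tau))$. Since $\arctan X$ is a Lipschitz function of $\ln X$, we get
$|\Phi_\pm-\Phi^0|\lesssim\kappa^2d^2+\tau$ on all of $(0,\kappa)$. Both $\Phi_\pm-k\ell$ and $\Phi^0-k\ell$
increase with $k$. If $k_m<\tilde k_m$, then $k_m$ is a true root, and
\[
\ell(\tilde k_m-k_m)\le\Phi^0(\tilde k_m)-\Phi^0(k_m)\le(m+1)\pi-\Phi^0(k_m)=\Phi_\pm(k_m)-\Phi^0(k_m).
\]
If $\tilde k_m<k_m$, exchange the roles of $\Phi_\pm$ and $\Phi^0$, using the limit from the left at $k_m$.
\end{proof}

For fixed $\gamma>0$ we have $X^0=\eta k/\gamma+k\eps(B_0-C_0\kappa^2/\gamma^2)+O(d^2)$. The implicit function
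theorem then gives the first-order term of the dispersion relation in closed form.

\begin{cor}
Fix $\eta$, $\ell$, $m$ and $\kappa>m\pi/\ell$. Let $k\in(0,\kappa)$ solve
$k\ell+2\arctan(\eta k/\gamma)=(m+1)\pi$. As $d\to0$, with a constant depending on the fixed data,
\[
k_m(\kappa)=k+\frac{2k\gamma\,(C_0\kappa^2-B_0\gamma^2)}{\ell\gamma(\gamma^2+\eta^2k^2)+2\eta\kappa^2}\;\eps+O(d^2).
\]
\end{cor}

\section{Total transmission}\label{sec-trans}
We now take $\kappa=k\sin\theta$. By Proposition \ref{prop-RT}, total transmission is equivalent to the single
real equation $F=0$. Put $p_\pm=N_\pm^2+b_\pm c_\pm$, so that $D=g(\alpha+b\beta)+i(c\alpha+p\beta)$.
Multiplying out gives
\begin{equation}\label{eq-F}
F=P_-\cos^2\frac\omega2-P_+\sin^2\frac\omega2-P_0\sin\frac\omega2\cos\frac\omega2,
\end{equation}
where
\begin{equation}\label{eq-P}
P_\pm=g^2b_\pm+p_\pm c_\mp,\qquad P_0=p_+p_--c_+c_--g^2(1-b_+b_-).
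\end{equation}
These formulas also define $F$ at $\theta=\pi/2$, where $g=0$.

\subsection{Total transmission for an arbitrary geometry}
\begin{thm}\label{thm-exact}
Let $0<\eps<d$, $\ell>0$ and $\theta\in[0,\pi/2)$ be arbitrary, and let $k_{\max}$ be given by \eqref{eq-kmax}.
\begin{enumerate}
\item[(1)] If $m\ge1$ and $m\pi/\ell<k_{\max}$, then $R\ne0$ at $k=m\pi/\ell$.
\item[(2)] If $m\ge1$ and $(m+1)\pi/\ell<k_{\max}$, then $R=0$ at some $k\in(m\pi/\ell,(m+1)\pi/\ell)$.
The same holds for $m=0$ when $\cos\theta\ge\eta$.
\item[(3)] If $\pi/\ell<k_{\max}$, the zeros of $R$ in $(0,k_{\max})$ are isolated. In particular the
transmission is not total on any band of frequencies, even if $\cos\theta=\eta$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem-sign}, $b_\pm>0$ and $c_\pm,p_\pm\ge0$. Hence $P_\pm>0$, and \eqref{eq-F} gives
\[
(-1)^mF>0\qquad\text{at }k=m\pi/\ell,\quad m\geq1 .
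\]
Since $F$ is real-analytic in $k$, this proves (1), (3), and (2) for $m\ge1$.

As $k\to0$ we have $N_\pm\to1$ and $b_\pm\to0$. Also $c_\pm\to0$, because $C_\pm$ is smooth, nonnegative and
zero at $\kappa=0$. So $P_0\to1-g^2$ and
\[
\liminf_{k\to0}F/k\ge g^2\eps B_-(0,0)+(g^2-1)\ell/2 .
\]
This is positive if $g\ge1$, while $F<0$ at $k=\pi/\ell$. This proves (2) for $m=0$.
\end{proof}

\subsection{The total transmission curves for a small period}
The correction to the homogenized model is governed by the positive function
\[
H=H(\theta)=B_0\cos^2\theta+C_0\sin^2\theta .
\]

\begin{lem}\label{lem-P}
Let $\ell\ge\eps$ and $\theta\in[0,\pi/2]$. Then
\[
P_\pm=\frac{kdH}{\eta}\,q_\pm,\qquad P_0=1-g^2+\frac H\eta\,r,
\]
where $q_\pm$ and $r$ are even holomorphic functions of $k$ in $|kd|<\delta_1$, with $q_\pm=1+O(\rho)$ and
$r=O(|kd|^2)$.
\end{lem}

\begin{proof}
Take $d=1$. By Lemma \ref{lem-unif}, $b_\pm$ and $c_\pm$ are odd holomorphic functions of $k$, and $p_\pm$ is
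even. Lemma \ref{lem-static} gives
\[
\eta^2\sin^2\theta\lesssim H,\qquad\sin^2\theta\cos^2\theta\lesssim(B_0+C_0)\sin^2\theta\cos^2\theta\le H .
\]
From the two lemmas we obtain $|b_\pm|\lesssim|k|$ and
\[
g^2b_\pm=\frac k\eta\big(B_0\cos^2\theta+O(\rho H)\big),\quad
c_\pm=\frac k\eta\,C_0\sin^2\theta\,(1+O(\rho)),\quad p_\pm=1+O(|k|^2\eta\sin^2\theta).
\]
This gives the formula for $P_\pm$. It also shows that each of $p_+p_--1$, $c_+c_-$ and $g^2b_+b_-$ is
$O(|k|^2H/\eta)$, which gives the formula for $P_0$.
\end{proof}

\begin{thm}\label{thm-curves}
Let $\eta\in(0,1)$ be arbitrary, let $m\ge0$, and suppose that $(m+1)\pi d/\ell\le\delta_0$.
\begin{enumerate}
\item[(1)] If $m\ge1$, then for every $\theta\in[0,\pi/2)$ the coefficient $R$ has exactly one zero
$\kt_m(\theta)$ in $(m\pi/\ell,(m+1)\pi/\ell)$. Moreover, with $\kappa_m^*$ as in Theorem \ref{thm-bound},
\[
\lim_{\theta\to\pi/2}\kt_m(\theta)=\kappa_m^* .
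\]
\item[(2)] If $m=0$, there is an angle $\theta_*$ such that $R$ has exactly one zero $\kt_0(\theta)$ in
$(0,\pi/\ell)$ for $\theta<\theta_*$, and none for $\theta\ge\theta_*$. It satisfies
\[
\tan^2\theta_*=\frac{(1-\eta^2)\ell+2\eps B_0}{\eta^2\ell-2\eps C_0}\,\big(1+O(\tau)\big).
\]
\item[(3)] These zeros are simple and depend analytically on $\theta$. At $k=\kt_m(\theta)$,
\begin{equation}\label{eq-cot}
\cot k\ell=\frac{\eta^2-\cos^2\theta}{2k\eps H(\theta)}\,\big(1+O(\rho)\big)+O(kd+\tau).
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
Take $d=1$ and $\theta\in[0,\pi/2]$. On the interval $m\pi<\omega<(m+1)\pi$ we have $k\le\delta_0$ and
$\ell\ge\pi/\delta_0$. So $\rho$ is small and $q_\pm\ge\frac12$. By \eqref{eq-F} and Lemma \ref{lem-P}, the
zeros of $F$ there are those of
\[
G:=\frac{\eta F}{H\sin\frac\omega2\cos\frac\omega2}=q_-\,k\cot\frac\omega2-q_+\,k\tan\frac\omega2-\Lambda-r,
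\qquad\Lambda:=\frac{\eta^2-\cos^2\theta}{\eta H}.
\]

We claim that $\partial_kG<0$. The number $\Lambda$ may be very large, but it does not depend on $k$. The
quantities
\[
-\partial_k\Big(k\cot\frac\omega2\Big)=\frac{\omega-\sin\omega}{2\sin^2(\omega/2)},\qquad
\partial_k\Big(k\tan\frac\omega2\Big)=\frac{\omega+\sin\omega}{2\cos^2(\omega/2)}
\]
are positive. Put $\omega_1=\min\{1,\omega\}$, so that $|\sin\omega|\le\omega_1$ and $k\le\omega_1$. The sum of
the two quantities is
\[
\frac{2\omega-\sin2\omega}{\sin^2\omega}\gtrsim\frac{\omega\omega_1^2}{\sin^2\omega}\ge\frac{\omega\omega_1}{|\sin\omega|}.
\]
The functions $q_\pm$ and $r$ are even, holomorphic and bounded, so their derivatives are $O(k)$ by Cauchy's
estimates. Since $|\cot\frac\omega2|+|\tan\frac\omega2|=2/|\sin\omega|$, the remaining terms of $\partial_kG$
are bounded by a constant times
\[
\frac{k^2}{|\sin\omega|}+k\le\frac2\ell\cdot\frac{\omega\omega_1}{|\sin\omega|}.
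\]
As $1/\ell\le\delta_0/\pi$, the claim follows for small $\delta_0$.

At the right end of the interval $G\to-\infty$, and for $m\ge1$ we have $G\to+\infty$ at the left end. So for
$m\ge1$ there is exactly one zero. It is simple, and by the implicit function theorem it is analytic in
$\theta\in[0,\pi/2]$.

We identify this zero at $\theta=\pi/2$. For $0<\kappa<\pi/d$ we have $C>0$ at $k=\kappa$, so $\Phi$ extends
continuously to the light line, and $\kappa\in J_m$ if and only if $\Phi(\kappa,\kappa)>(m+1)\pi$. By Theorem
\ref{thm-bound}(2), $\Phi(\kappa_m^*,\kappa_m^*)=(m+1)\pi$. Thus $\kappa_m^*$ lies in our interval, and
$\alpha+X\beta=0$ there for one parity, with $X=b+N^2/c=p/c$. Since $g=0$, this says that $D_+$ or $D_-$
vanishes. Hence $F=0$ at $k=\kappa_m^*$, and (1) is proved.

For $m=0$, a zero exists if and only if $G(0+)=2q_-(0)/\ell-\Lambda>0$. It is then unique, simple and analytic
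as before. By \eqref{eq-P} and Lemma \ref{lem-unif}, $Hq_-(0)=\tilde B\cos^2\theta+\tilde C\sin^2\theta$, where
$\tilde B=B_0(1+O(\tau))$ and $\tilde C=C_0(1+O(\tau))$ are the values of $B_-$ and $C_+/\kappa^2$ at the
origin. They do not depend on $\theta$. The condition $G(0+)>0$ reads
\[
(\eta^2\ell-2\eps\tilde C)\sin^2\theta<\big((1-\eta^2)\ell+2\eps\tilde B\big)\cos^2\theta .
\]
The first bracket is at least $\eta^2\ell/2$, because $\tilde C\lesssim\eta^2$ and $\eps/\ell\le\delta_0$. This
proves (2).

Finally, $q_-\cot\frac\omega2-q_+\tan\frac\omega2=2\cot\omega+O(\rho)(1+|\cot\omega|)$ and $r/k=O(k)$.
Substituting into $G=0$ gives \eqref{eq-cot}.
\end{proof}

\begin{cor}\label{cor-H1}
Fix $\eta$, $\ell$, $\theta$ and $m$, and let $d\to0$. The constants below depend on the fixed data.
\begin{enumerate}
\item[(1)] Let $m\ge1$ and $\cos\theta\ne\eta$. Then
\[
\frac{m\pi}{\ell+2\eps H(\theta)/(\cos^2\theta-\eta^2)}+O(d^3)=
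\begin{cases}\kt_{m-1}(\theta)&\text{if }\cos\theta>\eta,\\ \kt_m(\theta)&\text{if }\cos\theta<\eta.\end{cases}
\]
Also $\kappa_m^*=m\pi/(\ell-2dC_0/\eta)+O(d^3)$.
\item[(2)] Let $\cos\theta=\eta$. Then $\kt_m(\theta)=(m+\frac12)\pi/\ell+O(d)$ for $m\geq 0$, and for each
fixed $k>0$
\[
|R|=\frac{\eta^2B_0+(1-\eta^2)C_0}{\eta}\;kd\,|\cos k\ell|+O(d^2).
\]
\end{enumerate}
\end{cor}

\begin{proof}
In case (1), \eqref{eq-cot} gives $\tan k\ell=2k\eps H/(\eta^2-\cos^2\theta)+O(d^3)$. The sign of the right
side of \eqref{eq-cot} decides which end of its interval the zero approaches. For the zero indicated we may
thus replace $\tan k\ell$ by $k\ell-m\pi$, and we solve for $k$. The proof of \eqref{eq-cot} includes
$\theta=\pi/2$, which gives $\kappa_m^*$.

In case (2), \eqref{eq-cot} gives $\cot k\ell=O(d)$. For fixed $k$ we have $g=1$, so $|D_\pm|=1+O(d)$, and
Lemma \ref{lem-P} gives $F=(kdH/\eta)\cos k\ell+O(d^2)$. Now use \eqref{eq-RT}.
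\end{proof}

\begin{rmk}
For $m\geq1$, as $\theta$ grows, the curve $\kt_m$ first follows the line $k\ell=(m+1)\pi$. It descends along
$\cos\theta=\eta$, then follows $k\ell=m\pi$, and ends where the $m$-th branch of bound states begins. The two
kinds of total transmission found in \cite{LZ2} are therefore parts of the same curves. Corollary
\ref{cor-H1}(2) also shows that the $O(\eps)$ error of the homogenized reflection coefficient is attained, and
that it must be read as an additive error. For $\eta=1/2$ and $\theta=\pi/3$, the leading term of $|R|$ is
$\frac3{4\pi}\ln\frac{27}{16}\cdot kd\,|\cos k\ell|$.
\end{rmk}

\section{The far field and the field enhancement}\label{sec-field}
We replace the aperture coefficients in \eqref{eq-D} by their static values:
\[
D_\pm^0=(g+ic^0)(\alpha_\pm+b^0\beta_\pm)+i\beta_\pm,\qquad b^0=k\eps B_0,\qquad
c^0=\frac{kd\,C_0\sin^2\theta}{\eta}.
\]
This is a model with corrected interface conditions, of the kind derived formally in \cite{marigo}. Setting
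$b^0=c^0=0$ gives the effective slab of \cite{LZ2}.

\begin{thm}\label{thm-field}
Let $kd\le\delta_0$, $\eps\le\delta_0\ell$ and $\cos\theta\ge kd$. Then, uniformly in $\eta\in(0,1)$ and
$k\ell>0$,
\[
R\pm T=\frac{\overline{D^0_\pm}}{D^0_\pm}+O(\rho),\qquad
\langle u\rangle(x_2)=\frac{g\,(1+O(\rho))}{D_+^0}\cos kx_2+\frac{g\,(1+O(\rho))}{D_-^0}\sin kx_2 ,
\]
where the error terms do not depend on $x_2$.
\end{thm}

\begin{proof}
Put $s=\alpha+b^0\beta$, so that $D^0=gs+i(c^0s+\beta)$. The hypothesis on $\theta$ gives $c^0\lesssim g$.
Hence $g|s|\le|D^0|$ and $|\beta|\lesssim|D^0|$. We have
\[
D-D^0=i(c-c^0)s+(g+ic)(b-b^0)\beta+i(N^2-1)\beta .
\]
By Lemma \ref{lem-unif}, $|c-c^0|\lesssim\rho g$, \ $|b-b^0|\lesssim\rho k\eps$ and $|N^2-1|\lesssim\rho$.
Since $gk\eps\le kd$, it follows that $D=D^0(1+O(\rho))$. Now use \eqref{eq-RT} and \eqref{eq-mean}.
\end{proof}

\begin{rmk}
By Amp\`ere's law, the mean transverse electric field at the middle of a slit is $|\langle u\rangle'(0)|/k$
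times the incident amplitude. Fix $d$, $\ell$ and $\theta$, and let $k$ and $\eps$ tend to zero in any manner.
Theorem \ref{thm-field} gives
\[
\langle u\rangle'(0)=\frac{2+o(1)}{\ell+2i\eps/(kd\cos\theta)} .
\]
For $k=\eps^\sigma$ this yields the enhancement of order $1/k$ when $\sigma<1$ and of order $1/\eps$ when
$\sigma>1$, as in \cite[Theorem 4.4]{LZ2}. It also covers the transition $\sigma=1$, which is left out there.
\end{rmk}

\section{Conclusion}\label{sec-concl}
In the single-mode range, total transmission through a slit array is an exact phenomenon that needs no small
parameter. Its frequencies are separated by the Fabry--P\'erot wavenumbers $m\pi/\ell$ and never equal them.
For a small period they form disjoint curves, which pass through the Brewster angle and, apart from the lowest
one, connect to the dispersion curves of the surface bound states. The two constants $B_0$ and $C_0$ describe
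the bound states, the transmission and the field in the slits for every ratio $\eps/d$.

Some questions remain. We proved uniqueness of the zero in each interval only when $(m+1)\pi d/\ell$ is below
an absolute constant, which we did not compute. Theorem \ref{thm-disp} is informative only when $\kappa d$ and
$\eps/\ell$ are small. For $\eta>1/2$, we do not know whether the condition $k^2+\kappa^2<(\pi/\eps)^2$ in
Lemma \ref{lem-sign} can be removed within $\mathcal D$.

\appendix
\section{Proof of Lemma \ref{lem-static}}
Take $d=1$, write $z=x+iy$, and place the aperture on $y=0$ above an infinitely deep slit. Half of a period is
the stepped strip
\[
\Sigma=\{0<x<\tfrac12,\ y>0\}\cup\{0<x<\tfrac\eta2,\ y\le0\}.
\]
It is the image of $\Im t>0$ under the Schwarz--Christoffel map
\[
\frac{dz}{dt}=\frac{iq}{2\pi t},\qquad q=\Big(\frac{t-\eta^2}{t-1}\Big)^{1/2},\qquad q(\infty)=1,\qquad z(1)=\frac12 .
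\]
The ray $t<0$ goes to the line $x=0$, the interval $(0,1)$ to the conductor, and the ray $t>1$ to the half-line
$x=\frac12$, $y>0$. Integration gives
\[
2\pi y=\ln\Big|\frac{q+1}{q-1}\Big|-\eta\ln\Big|\frac{q+\eta}{q-\eta}\Big| .
\]
With $L=\ln\frac{1+\eta}{1-\eta}$, it follows that
\begin{align}
2\pi y&=\ln|t|+\ln\frac4{1-\eta^2}-\eta L+o(1),&&t\to\infty,\label{eq-inf}\\
2\pi y&=\eta\ln|t|-\eta\ln\frac{4\eta^2}{1-\eta^2}+L+o(1),&&t\to0.\label{eq-zero}
\end{align}

The function $U=\frac1{2\pi}\ln|t|$ is harmonic in $\Sigma$ with zero Neumann data. Extend it evenly and
periodically in $x$. Then $U=y+U_++o(1)$ as $y\to+\infty$, and $U=y/\eta+U_-+o(1)$ as $y\to-\infty$. Its
derivative $\varphi=\partial_yU$ on the aperture has $\hat\varphi(0)=1$. Matching traces as in \eqref{eq-ap}
gives $A_0(\varphi,\chi)=(U_+-U_-)\overline{\hat\chi(0)}$ for all $\chi\in V$. So $\varphi$ is the minimizer and
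$B_0=U_+-U_-$. Reading $U_\pm$ from \eqref{eq-inf} and \eqref{eq-zero} gives the formula for $B_0$.

Next let $v+iw=\frac12+\frac i{2\pi}\operatorname{arccosh}(2t-1)$. Then $v=0$ on $x=0$ and $v=\frac12$ on
$x=\frac12$. On the conductor $w=0$, and therefore $\partial_\nu v=0$. Deep in the slit $v\to0$. By
\eqref{eq-inf},
\[
v+iw=z+iw_\infty+o(1)\quad\text{as }y\to+\infty,\qquad w_\infty=\frac{\ln(1-\eta^2)+\eta L}{2\pi}.
\]
Extend $v$ oddly and $w$ evenly in $x$. In $y>0$, the function $v-x$ is periodic and decays. The derivative
$\psi=\partial_yv=-\partial_xw$ on the aperture is odd, so it lies in $V_0$, and matching traces gives
$A_0(\psi,\chi)=\int x\bar\chi\,dx$. Hence
\[
C_0=\int x\psi\,dx=\int_{-1/2}^{1/2}w(x,0)\,dx=w_\infty .
\]
The last equality holds because the mean of the bounded periodic harmonic function $w-y$ does not depend on
$y$. This is the formula for $C_0$.

Finally, $2\pi C_0=\sum_{j\ge1}\eta^{2j}/(j(2j-1))$, so $C_0$ is comparable to $\eta^2$. The function $B_0$ is
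continuous in $\eta$, and it is positive by the argument of Lemma \ref{lem-sign}. It tends to $0$ as
$\eta\to1$, and equals $\frac1\pi(1-\ln4\eta)+o(1)$ as $\eta\to0$. This gives $\eta B_0\lesssim1$ and
$B_0+C_0\gtrsim1$. \qed

\end{document}
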